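\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}

\begin{document}

\begin{center}
\Large\bf A short proof of birational superrigidity\\
of iterated Fano double covers
\end{center}

\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pukhlikov's theorem that a Zariski general iterated
Fano double cover of index 1 is birationally superrigid. The most laborious part
of the known proof, the existence of regular varieties, is replaced by one
dimension count with marked points, the same for all degrees and all types of
ramification. Maximal subvarieties of codimension two are excluded by a single
cone with its vertex on the variety. This works also in dimension four, where
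the Lefschetz theorem does not control cycles of codimension two.
\end{abstract}

{\small
\noindent CONTENTS\medskip

\noindent 0. Introduction\\
1. Maximal singularities\\
2. Regular double covers\\
3. Multiplicities at a point\\
References}

\section*{Introduction}

\subsection{Birational superrigidity}

All varieties are defined over $\CC$. A linear system is {\it mobile} if it has
no fixed components. For a mobile system $\Sigma\subset|D|$ on a projective
variety $X$, smooth in codimension one, let $c(\Sigma,X)$ be the supremum of the
ratios $b/a$ of positive integers for which $|aD+bK_X|\neq\emptyset$ (and zero if
there are none). A smooth variety $X$ is {\it birationally superrigid} if
$$
c(\chi^{-1}_*\Sigma',X)\leq c(\Sigma',X')
$$
for every birational map $\chi\colon X\dashrightarrow X'$ onto such a variety and
every mobile system $\Sigma'$ on $X'$. For a Fano variety with
$\operatorname{Pic}X=\ZZ K_X$, the familiar consequences are non-rationality, the
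absence of non-trivial fibrations into uniruled varieties, and the equality
$\operatorname{Bir}X=\operatorname{Aut}X$.

\subsection{The varieties and the theorem}

Fix integers $M\geq4$, $k\geq0$, $m\geq1$, positive integers $d_1,\dots,d_k$ and
integers $l_1,\dots,l_m\geq2$ such that
$$
2k\leq M-1,\qquad \sum_{i=1}^k d_i+\sum_{i=1}^m l_i=M+k.
$$
Let $\HH$ be the space of collections $(f_1,\dots,f_k;g_1,\dots,g_m)$ of forms in
$x_0,\dots,x_{M+k}$ with $\deg f_i=d_i$ and $\deg g_i=2l_i$. Give the $x_i$ weight
1 and take new variables $y_i$ of weight $l_i$. The equations
\begin{equation}\label{eqV}
f_1=\dots=f_k=0,\qquad y_1^2-g_1=\dots=y_m^2-g_m=0
\end{equation}
define the {\it iterated double cover}
$V\subset\PP(1,\dots,1,l_1,\dots,l_m)$. Forgetting the $y_i$ gives a finite
morphism $\sigma$ of degree $2^m$ onto
$Q=\{f_1=\dots=f_k=0\}\subset\PP^{M+k}$. We prove the main result of [P6].
\medskip

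{\bf Theorem.} {\it For all collections in some non-empty Zariski open subset
$U\subset\HH$, the variety $V$ is smooth and birationally superrigid.}
\medskip

A linear $f_i$ can be used to eliminate a coordinate, which lowers $k$ and
preserves the hypotheses. So we assume that all $d_i\geq2$.

\subsection{The plan of the proof}

Section 1 reduces the theorem to a bound for multiplicities of cycles of
codimension two. Section 2 constructs the set $U$, and Section 3 proves the bound.
This is the outline of [P6], but no statement of that paper is assumed. The
differences are as follows.

\begin{itemize}
\item In [P6, Sec.~2.3--2.6] the set $U$ is shown to be non-empty by a theory of
good sequences and their associated subvarieties, an induction separating
mutually dependent polynomials, and several minimization problems in $d_i$, $l_i$.
None of this is needed here. We mark $2s+1$ points on a curve spanning an
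$s$-plane and compute the dimension of a vector bundle (Lemma 2.1). The resulting
bound does not involve the degrees and serves every point of $Q$.

\item Maximal subvarieties of codimension two are excluded by an elementary
argument valid for all $M\geq4$ (Proposition 1.2). The argument of
[P6, Sec.~1.4] requires $M\geq5$; see the remark in Sec.~1.3.

\item The chains of subvarieties in [P6, Sec.~3.1] are condensed into one
recursive inequality. The inductive proof that the tangent linear section is
irreducible [P6, Lemma 3.6] is not needed.
\end{itemize}

Besides basic intersection theory [Ful], we use only Hamm's connectivity theorem
and two standard facts on singularities of pairs. They are stated in Sec.~1.1
and 1.2.

\subsection{Historical remarks and sources}

The method of maximal singularities comes from [IM]. For the $4n^2$-inequality
see [P3, C]; the proof included below follows Corti. Hypertangent divisors [P2],
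their construction from a square root [P4], and the use of the Lefschetz theorem
in codimension $k$ [P5, P6] are due to Pukhlikov, and Section 3 is a shortened
form of his argument. Stating regularity directly in terms of the Taylor
coefficients of the root follows his note [P8].

The estimate in Lemma 2.1 is known. Finer ones were obtained by Pukhlikov
[P5, P6] and Tseng [T1, T2], who sort excess components by their linear span and
then impose the equations one at a time. We keep the linear span; the marked
points remove the second step.

Bounding multiplicities by residual intersections with cones goes back to Fano
and Segre (see [K2]) and was developed in [P7, Su], where general vertices and
repeated residuation are used. Our variant places one vertex on $V$, off the given
divisor. Zhuang [Z] has a multiplicity bound for weighted complete intersections,
along subvarieties whose dimension is exponential in the number of extra weights.
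He deduces superrigidity of every smooth $V$ when $M$ is large compared with $k$
and $m$. That result does not cover the range of the theorem, in which $k$ and $m$
may grow linearly with $M$.

\section{Maximal singularities}

\subsection{Smooth iterated double covers}

Let $\HH_{\rm sm}\subset\HH$ consist of the collections such that, at every point
of $Q$, the differentials of the $f_i$ and of those $g_i$ that vanish at the point
are linearly independent. This set is open, and non-empty by Bertini's theorem.
From now on we consider only such collections.

The affine cone $\widehat V\subset\CC^{M+k+m+1}$ given by (\ref{eqV}) is then a
complete intersection of dimension $M+1$, smooth outside the origin and hence
normal. The $x_i$ have no common zero on $\widehat V\setminus\{0\}$. So $V$ is
smooth, and $\widehat V\setminus\{0\}\to V$ is the $\CC^*$-bundle of
${\mathcal O}_V(-H)$, where $H$ is the pull-back of a hyperplane under $\sigma$.
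Degrees are taken with respect to $H$. By adjunction $K_V=-H$, and
$\deg V=2^md_1\cdots d_k$.

Hamm's theorem [H] says that the link of an isolated complete intersection
singularity of dimension $M+1$ is $(M-1)$-connected. The Gysin sequence of our
bundle therefore gives the Lefschetz theorem for $V$: it is connected,
$H^1(V,\ZZ)=0$, and
\begin{equation}\label{lef}
H^{2c}(V,\ZZ)=\ZZ H^c\qquad\mbox{for }2c\leq M-1.
\end{equation}
In particular, $\operatorname{Pic}V=\ZZ H$. The aim of this section is the
following criterion.
\medskip

{\bf Proposition 1.1.} {\it Suppose that
\begin{equation}\label{main}
\frac{\mult_oY}{\deg Y}\leq\frac4{\deg V}
\end{equation}
for every irreducible $Y\subset V$ of codimension two and every point $o\in Y$.
Then $V$ is birationally superrigid.}

\subsection{The local inequality}

Let $\Delta$ be an effective ${\mathbb Q}$-divisor on a smooth variety $X$. We use
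two standard facts [K1, 3.14 and 7.5].

(a) If $\mult_o\Delta\leq1$, then $(X,\Delta)$ is canonical near $o$.

(b) (Inversion of adjunction.) Let $S\ni o$ be a smooth divisor not contained in
the support of $\Delta$. If $(S,\Delta|_S)$ is log canonical at $o$, then so is
$(X,S+\Delta)$.
\medskip

{\bf Lemma 1.1.} {\it Let $\Sigma$ be a mobile system on a smooth projective
variety $X$, and let $B$ be the centre of a divisor of negative discrepancy for
$(X,\frac1n\Sigma)$. If $\codim B\geq3$, then $\mult_B(D\cdot D')>4n^2$ for general
$D,D'\in\Sigma$.}
\medskip

{\bf Proof.} Cutting by general hyperplanes, we may assume that $B=o$ is a point
and $\dim X\geq3$. Adding a general hyperplane section through $o$ to the boundary
makes the discrepancy smaller than $-1$. By repeated use of (b), the pair
$(S,{\mathcal M})$ is not log canonical at $o$, where $S$ is a general surface
section through $o$ and ${\mathcal M}=\frac1n\Sigma|_S$. Moreover
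$\mult_o(D\cdot D')=n^2({\mathcal M}^2)_o$. So the lemma is the case $a_1=a_2=1$
of the following claim.

{\it Let $C_1,C_2$ be smooth curves meeting transversally at $o$, and let
$a_1,a_2\in[0,1]$. If $(S,(1-a_1)C_1+(1-a_2)C_2+{\mathcal M})$ is not log canonical
at $o$, then $({\mathcal M}^2)_o>4a_1a_2$.}

We use induction on the number of blow ups needed to reach a divisor of negative
log discrepancy. Put $\mu=\mult_o{\mathcal M}$ and blow up $o$. The exceptional
curve $E$ has log discrepancy $a=a_1+a_2-\mu$, and $a<1$ by (a). If $a<0$, then
$({\mathcal M}^2)_o\geq\mu^2>(a_1+a_2)^2\geq4a_1a_2$. Otherwise the log pull-back
is not log canonical at a point $o'\in E$, which by symmetry we may take to be off
the transform of $C_2$. If it is also off the transform of $C_1$, add to the
boundary a curve transversal to $E$ at $o'$, with coefficient $1-a_1$. The
induction hypothesis at $o'$ gives
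$$
({\mathcal M}^2)_o>\mu^2+4a_1a=(\mu-2a_1)^2+4a_1a_2.
$$
Q.E.D.

\subsection{A cone with its vertex on the variety}

{\bf Proposition 1.2.} {\it If $D\in|nH|$ and $Y\subset V$ is irreducible of
dimension at least $k+m$, then $\mult_YD\leq n$.}
\medskip

{\bf Proof.} The divisor $D$ is given by a regular function $\xi$ on $\widehat V$,
homogeneous of degree $n$. Choose $v\in\widehat V$ with $\xi(v)\neq0$. Write
$t\cdot v$ for the weighted scaling of $v$ by $t\in\CC$, and let
$\widehat Y\subset\widehat V$ be the cone over $Y$. For each of the $k+m$
polynomials $F_i$ in (\ref{eqV}) write
$$
F_i(w+t\cdot v)=F_i(w)+t\,G_i(w,t).
$$
The polynomials $G_i$ are weighted homogeneous when $t$ has weight 1, and
$G_i(0,1)=F_i(v)=0$. Let $R$ be an irreducible component, passing through $(0,1)$,
of their common zero set in $\widehat Y\times\CC$. Then $R$ is a weighted cone,
$$
\dim R\geq\dim Y+2-(k+m)\geq2,
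$$
and $w+t\cdot v\in\widehat V$ for all $(w,t)\in R$. Hence
$$
h=\xi(w+t\cdot v)/t^n
$$
is a rational function on the projective variety
$\overline R=(R\setminus\{0\})/\CC^*$. It is regular where $t\neq0$, and
$h(0,1)=\xi(v)\neq0$.

Suppose that $\mult_YD\geq n+1$. Let $(w,t)\in R$ tend to a point $(w_0,0)$ with
$w_0\neq0$. Both $w$ and $w+t\cdot v$ lie on $\widehat V$ near its smooth point
$w_0$, at distance $O(|t|)$ from each other, and $\xi$ vanishes to order at least
$n+1$ at $w\in\widehat Y$. Taylor's formula in a chart at $w_0$ gives
$\xi(w+t\cdot v)=O(|t|^{n+1})$, so $h$ tends to zero.

Thus $h$ is a bounded rational function on $\overline R$, and therefore a
constant. The locus $\{t=0\}\subset\overline R$ is non-empty because
$\dim\overline R\geq1$, so this constant is zero. This contradicts $h(0,1)\neq0$.
Q.E.D.
\medskip

{\bf Remark.} In [P6, Sec.~1.4] centres of codimension two are excluded on the
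ground that their degree is divisible by $\deg V$. For $M\geq5$ this follows from
(\ref{lef}), but for $M=4$ it can fail: a double quadric has degree 4, while the
preimage of a plane has degree 2. (That particular family is treated in [P1].)

\subsection{Proof of Proposition 1.1}

First, $k+m\leq M-2$. For $m\geq2$ this follows from
$M=\sum(d_i-1)+\sum l_i\geq k+2m$. For $m=1$ it follows from $2k\leq M-1$ and
$M\geq4$.

Let $\Sigma\subset|nH|$, $n\geq1$, be mobile. Suppose that $(V,\frac1n\Sigma)$ has
an exceptional divisor of negative discrepancy, with centre $B$. By (a),
$\mult_B\Sigma>n$, so $\codim B\geq3$ by Proposition 1.2. For general
$D,D'\in\Sigma$ the cycle $D\cdot D'$ has degree $n^2\deg V$. By (\ref{main}) its
multiplicity is at most $4n^2$ at every point, contrary to Lemma 1.1. Hence
$(V,\frac1n\Sigma)$ is canonical.

Now let $\Sigma=\chi_*^{-1}\Sigma'\subset|nH|$ be as in Sec.~0.1. Then
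$c(\Sigma,V)=n$, and we may assume $n\geq1$. Let $D_W$ be the strict transform of a
general member of $\Sigma$ on a common resolution $W$ of $V$ and $X'$. Since the
pair is canonical, $D_W+nK_W$ is linearly equivalent to an effective divisor.
Pushing it forward to $X'$ gives $c(\Sigma',X')\geq n$. Q.E.D.

\section{Regular double covers}

\subsection{The regularity condition}

Let $p\in Q$. Choose a standard affine chart containing $p$, say $x_0\neq0$, and
translate its coordinates to coordinates $z=(z_1,\dots,z_{M+k})$ centred at $p$.
Regard $f_i$ and $g_i$ as polynomials in $z$. Put $I=\{i\mid g_i(p)=0\}$ and
$e=\sharp I$, and expand
$$
\begin{array}{rcll}
f_i&=&q_{i,1}+\dots+q_{i,d_i},&\\[3pt]
g_i&=&w_{i,1}+\dots+w_{i,2l_i}&(i\in I),\\[3pt]
\sqrt{g_i/g_i(p)}&=&1+r_{i,1}+r_{i,2}+\cdots&(i\notin I),
\end{array}
$$
where the second index is the degree of a form in $z$. The linear forms $q_{i,1}$
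and $w_{i,1}$ are independent, so they cut out a linear subspace $T$ of dimension
$M-e$. Consider the list of forms
\begin{equation}\label{list}
q_{i,j}\quad(2\leq j\leq d_i),\qquad r_{i,j}\quad(i\notin I,\ l_i<j\leq2l_i),
\end{equation}
{\it from which $r_{m,2l_m}$ is deleted if $e=0$}. Its length is $M-1$ if $e=0$,
and $M-\sum_{i\in I}l_i\leq M-2e$ if $e\geq1$. In both cases the length is at most
$\dim\PP(T)=M-e-1$.
\medskip

{\bf Definition 2.1.} The point $p$ is {\it regular} (in the chosen chart) if the
restrictions of the forms (\ref{list}) to $T$ are a regular sequence, that is, if
the codimension of their common zero set in $T$ equals their number.
\medskip

{\bf Proposition 2.1.} {\it There is a non-empty Zariski open subset
$U\subset\HH_{\rm sm}$ over which all points of $Q$ are regular.}

\subsection{Counting with marked points}

{\bf Lemma 2.1.} {\it Let ${\mathcal P}$ be the space of $\rho$-tuples of forms on
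$\PP^N$ of prescribed degrees $\geq2$, where $\rho\leq N$. The tuples that are not
regular sequences have codimension at least $N+2$ in ${\mathcal P}$.}
\medskip

{\bf Proof.} A non-regular tuple stays non-regular when $N-\rho$ arbitrary quadrics
are appended. So we may assume that $\rho=N$. A non-regular tuple then vanishes on
an irreducible curve $C$. Let $s\in\{1,\dots,N\}$ be the dimension of its linear
span.

Choose linear forms $L_0,\dots,L_s$ whose restrictions to $C$ have finite, strictly
increasing orders of vanishing at a smooth point of $C$. The $2s+1$ quadrics
$$
L_0^2,\ L_0L_1,\ L_1^2,\ L_1L_2,\ \dots,\ L_s^2
$$
also have strictly increasing orders, so they are linearly independent on $C$.
Hence $2s+1$ general points of $C$ impose independent conditions on quadrics.

Let ${\mathcal C}_s\subset(\PP^N)^{2s+1}$ be the locally closed set of
configurations that lie in some $s$-plane and impose independent conditions on
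quadrics. Choosing first the plane and then the points, we get
$$
\dim{\mathcal C}_s\leq(s+1)(N-s)+(2s+1)s.
$$
Such a configuration imposes independent conditions in every degree $\geq2$:
multiply by a power of a linear form vanishing at none of its points. Therefore
the set $J_s\subset{\mathcal C}_s\times{\mathcal P}$ of pairs in which all $N$ forms
vanish at all $2s+1$ points is a vector bundle over ${\mathcal C}_s$ of rank
$\dim{\mathcal P}-(2s+1)N$. Thus
$$
\dim J_s\leq\dim{\mathcal P}-s(N-s).
$$
The fibre of $J_s\to{\mathcal P}$ over our tuple contains a dense open subset of
$C^{2s+1}$. The locus in ${\mathcal P}$ over which the fibres have dimension at
least $2s+1$ has codimension at least
$$
s(N-s)+2s+1=N+2+(s-1)(N+1-s)\geq N+2.
$$
Q.E.D.

\subsection{Proof of Proposition 2.1}

Fix a chart, a point $p$ in it and a set $I$. The collections for which $p\in Q$,
and $g_i(p)=0$ exactly when $i\in I$, form a locally closed subset of codimension
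$k+e$ in $\HH$. The coefficients of
$$
q_{i,j},\qquad w_{i,j}\quad(i\in I),\qquad
g_i(p),\ r_{i,1},\dots,r_{i,2l_i}\quad(i\notin I)
$$
are coordinates on this subset, subject only to $g_i(p)\neq0$ for $i\notin I$.
Indeed, such a $g_i$ is recovered from $g_i(p)(1+r_{i,1}+\dots+r_{i,2l_i})^2$ by
discarding the terms of degree greater than $2l_i$.

Fix all these data except the forms (\ref{list}), with the linear forms $q_{i,1}$,
$w_{i,1}$ independent. Then $T$ is fixed, the forms (\ref{list}) vary freely, and
restriction to $T$ is a surjective linear map. By Lemma 2.1 with $N=M-e-1$, the
collections in $\HH_{\rm sm}$ for which $p$ is a non-regular point of $Q$ have
codimension at least
$$
(k+e)+(M-e+1)=M+k+1.
$$
The non-regular pairs (point, collection) form a constructible set, and $p$ depends
on $M+k$ parameters. So the image of this set is not dense in $\HH$. Remove from
$\HH_{\rm sm}$ the closures of these images for the finitely many charts. What
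remains is the required set $U$. Q.E.D.

\section{Multiplicities at a point}

Fix a collection in $U$ and a point $o\in V$, and use the notation of Sec.~2.1 for
$p=\sigma(o)$. By Proposition 1.1, it remains to prove (\ref{main}) at $o$.

\subsection{Hypertangent divisors and their slopes}

Put $u_i=y_i/x_0^{l_i}$. Differentiating (\ref{eqV}) gives $T_oV=T\oplus\CC^e$,
where the $u_i$ with $i\in I$ are the coordinates on the second summand. Each
function in the following table has weighted degree at most $a$, so it is a
section of ${\mathcal O}_V(aH)$. By (\ref{eqV}), it vanishes on $V$ to order at
least $a+1$ at $o$. The last column gives its term of degree $a+1$, as a form on
$T_oV$.
$$
\begin{array}{l|l|l}
\mbox{function}&\mbox{range}&\mbox{initial form}\\ \hline
q_{i,1}+\dots+q_{i,a}&1\leq a<d_i&-q_{i,a+1}|_T\\[3pt]
u_i/u_i(o)-1-r_{i,1}-\dots-r_{i,a}&i\notin I,\ l_i\leq a<2l_i&r_{i,a+1}|_T\\[3pt]
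w_{i,1}&i\in I,\ a=1&u_i^2-w_{i,2}|_T
\end{array}
$$
If $e=0$, we delete $(i,a)=(m,2l_m-1)$ from the second row.

The common zero set of the last column in $T_oV$ is finite over that of the forms
(\ref{list}) in $T$. As $p$ is regular, the last column is a regular sequence. So
the functions define divisors $D_1,\dots,D_\tau$ on $V$, and the tangent cone at
$o$ to the scheme-theoretic intersection of any $c$ of them is cut out by their
initial forms. This intersection has codimension $c$ at $o$, and its multiplicity
there is the product of the corresponding numbers $a+1$.

Call $(a+1)/a$ the {\it slope} of a divisor in the table. Number the divisors so
that their slopes satisfy $2\geq\beta_1\geq\dots\geq\beta_\tau$, and put
$\beta_i=1$ for $\tau<i\leq M$. The product $\Pi=\beta_1\cdots\beta_M$ telescopes:
before the deletion, each $f_i$ contributes $d_i$ and each $g_i$ contributes 2.
Hence
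\begin{equation}\label{prod}
\Pi=\deg V\quad\mbox{if }e\geq1,\qquad
\Pi=\frac{2l_m-1}{2l_m}\deg V\geq\frac34\deg V\quad\mbox{if }e=0.
\end{equation}

\subsection{The recursive inequality}

Let $\lambda_c$ be the supremum of $\mult_oY/\deg Y$ over irreducible subvarieties
$Y\ni o$ of codimension $c$. Thus $\lambda_M=1$, and we must show that
$\lambda_2\leq4/\deg V$.

Let $c<M$. If such a $Y$ is not contained in a divisor $D\in|aH|$, then the
effective cycle $Y\cdot D$ has degree $a\deg Y$ and multiplicity at least
$\mult_oD\cdot\mult_oY$ at $o$. Therefore
\begin{equation}\label{cut}
\frac{\mult_oD}{a}\cdot\frac{\mult_oY}{\deg Y}\leq\lambda_{c+1}.
\end{equation}
If $c<\tau$, we can take for $D$ one of $D_1,\dots,D_{c+1}$, since their
intersection has codimension $c+1$ at $o$. If $c\geq\tau$, we take a general member
of $|H|$ through $o$; it does not contain $Y$ because $\sigma$ is finite. In both
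cases $\beta_{c+1}\lambda_c\leq\lambda_{c+1}$. Multiplying these inequalities, we
obtain
\begin{equation}\label{rec}
\lambda_c\leq\frac{\beta_1\cdots\beta_c}{\Pi}.
\end{equation}

\subsection{End of the proof}

If $e\geq1$, then (\ref{prod}) and (\ref{rec}) give $\lambda_2\leq4/\deg V$ at once.

Let $e=0$. The divisors of slope 2 are then $D_i=\{q_{i,1}=0\}$, $1\leq i\leq k$,
and all the other slopes are at most $3/2$. If $k\leq1$, we get
$\lambda_2\leq3/\Pi\leq4/\deg V$.

Finally, let $e=0$ and $k\geq2$. By (\ref{prod}) and (\ref{rec}),
$$
\lambda_{k+1}\leq\frac{2^k\cdot\frac32}{\frac34\deg V}=\frac{2^{k+1}}{\deg V}.
$$
Take an irreducible $Y\ni o$ of codimension $k$. If one of $D_1,\dots,D_k$ does not
contain $Y$, then (\ref{cut}) gives $\mult_oY/\deg Y\leq2^k/\deg V$. Otherwise $Y$
is a component of $D_1\cap\dots\cap D_k$, so $\mult_oY\leq2^k$. Since $2k\leq M-1$,
we have $\deg Y\geq\deg V$ by (\ref{lef}), and the same bound follows. Thus
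$\lambda_k\leq2^k/\deg V$. As $2\lambda_c\leq\lambda_{c+1}$ for $c<k$, we conclude
that
$$
\lambda_2\leq2^{2-k}\lambda_k\leq\frac4{\deg V}.
$$
So (\ref{main}) holds at every point of $V$, and the theorem follows from
Proposition 1.1. Q.E.D.

{\small
\section*{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

[C] Corti A., Singularities of linear systems and 3-fold birational geometry, in
``Explicit Birational Geometry of 3-folds'', London Math. Soc. Lecture Note Series
{\bf 281} (2000), 259--312.

[Ful] Fulton W., Intersection Theory, Springer-Verlag, 1984.

[H] Hamm H., Lokale topologische Eigenschaften komplexer R\"aume, Math. Ann.
{\bf 191} (1971), 235--252.

[IM] Iskovskikh V.A. and Manin Yu.I., Three-dimensional quartics and
counterexamples to the L\"uroth problem, Mat. Sb. {\bf 86} (1971), 140--166.

[K1] Koll\'ar J., Singularities of pairs, Proc. Sympos. Pure Math. {\bf 62},
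Part 1 (1997), 221--287.

[K2] Koll\'ar J., The rigidity theorem of Fano--Segre--Iskovskikh--Manin--%
Pukhlikov--Corti--Cheltsov--de Fernex--Ein--Musta\c{t}\u{a}--Zhuang,
arXiv:1807.00863.

[P1] Pukhlikov A.V., Birational automorphisms of a double space and a double
quadric, Math. USSR Izv. {\bf 32} (1989), 233--243.

[P2] Pukhlikov A.V., Birational automorphisms of Fano hypersurfaces, Invent. Math.
{\bf 134} (1998), 401--426.

[P3] Pukhlikov A.V., Essentials of the method of maximal singularities, in
``Explicit Birational Geometry of 3-folds'', London Math. Soc. Lecture Note Series
{\bf 281} (2000), 73--100.

[P4] Pukhlikov A.V., Birationally rigid Fano double hypersurfaces, Mat. Sb.
{\bf 191} (2000), no.~6, 101--126.

[P5] Pukhlikov A.V., Birationally rigid Fano complete intersections, J. reine
angew. Math. {\bf 541} (2001), 55--79.

[P6] Pukhlikov A.V., Birationally rigid iterated Fano double covers, Izvestiya:
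Mathematics {\bf 67} (2003), no.~3, 555--596; arXiv:math/0310268.

[P7] Pukhlikov A.V., Birationally rigid Fano hypersurfaces, Izvestiya: Mathematics
{\bf 66} (2002), no.~6; arXiv:math/0201302.

[P8] Pukhlikov A.V., Birationally rigid Fano cyclic covers, arXiv:math/0411198.

[Su] Suzuki F., Birational rigidity of complete intersections, arXiv:1507.00285.

[T1] Tseng D., Collections of hypersurfaces containing a curve, arXiv:1702.06517.

[T2] Tseng D., A note on $r$ hypersurfaces intersecting in $\PP^r$,
arXiv:1908.01620.

[Z] Zhuang Z., Birational superrigidity is not a locally closed property,
arXiv:1901.00078.

}

\end{document}
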